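\documentclass[11pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\def\CC{{\mathbf C}}
\def\NN{{\mathbf N}}
\def\PP{{\mathbf P}}
\def\QQ{{\mathbf Q}}
\def\RR{{\mathbf R}}
\def\ZZ{{\mathbf Z}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\be{{\mathbf e}}
\def\Xs{X_{\rm sing}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Arcs, essential divisors and the McKay correspondence]{Arcs, essential divisors and the McKay correspondence for arbitrary finite groups}
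\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Let $V$ be a complex vector space of dimension $n$, let $G$ be a finite subgroup of ${\rm GL}(V)$ without pseudo-reflections, and set $X=V/G$. For $G\subset{\rm SL}_2(\CC)$, the McKay correspondence matches the nontrivial conjugacy classes of $G$ with the exceptional curves of the minimal resolution, that is, with the exceptional divisors which occur on every resolution of $X$. Its generalizations by Ito and Reid \cite{IR}, Batyrev \cite{Ba} and Denef and Loeser \cite{DL} put a crepant resolution in place of the minimal one, and such a resolution seldom exists. The proof in \cite{DL}, however, rests on objects which exist for every $G$. A conjugacy class $[\gamma]$ defines an irreducible family of arcs on $X$. Its closure $C_\gamma$ in the arc space $\cL(X)$ defines in turn, when $\gamma\neq1$, a prime divisor $E_\gamma$ over $X$.

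Motivic integration measures these families. It does not tell which of them are irreducible components of the space of arcs through $\Xs$, nor which divisors are forced on the resolutions of $X$. These are the two sides of the Nash problem \cite{Na}. Nash showed that the components inject into the set of essential divisors (the definition is recalled in \ref{ess}) and asked whether this map is bijective.

\medskip

Our main result, Theorem \ref{MT}, determines both sides for every finite group, as soon as the representation is large enough. Assume that each nontrivial irreducible representation of $G$ occurs at least twice in $V$. We prove that $[\gamma]\mapsto C_\gamma$ and $[\gamma]\mapsto E_\gamma$ give bijections between
\begin{itemize}
\item the nontrivial conjugacy classes of $G$,
\item the irreducible components of the space of arcs through $\Xs$,
\item the exceptional divisors which occur on every resolution of $X$.
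\end{itemize}
So the two-dimensional statement holds unchanged for all finite groups. We also find all the remaining essential divisors: there is exactly one for each conjugacy class of subgroups $H$ of prime order with $[N_G(H):Z_G(H)]>2$. Hence the Nash map is bijective if and only if no element $g$ of prime order is conjugate to a power of itself other than $g^{\pm1}$.

This follows from results which hold more generally. For an arbitrary quotient singularity, Theorem \ref{strict} says that all the $C_\gamma$ with $\gamma\neq1$ are irreducible components if and only if
$$
\age(\alpha\beta)<\age(\alpha)+\age(\beta)\qquad\text{for all }\alpha,\beta\neq1,
$$
that is, if and only if all products of twisted sectors vanish in the Chen--Ruan ring of $[V/G]$. When each irreducible constituent $\rho$ of $V$ has multiplicity at least $\dim\rho$, Theorem \ref{order} describes all inclusions between the $C_\gamma$'s in terms of factorizations in $G$. When $V$ is a sum of two faithful representations, Theorem \ref{two} shows that an essential divisor is either some $E_\gamma$ or is attached to a component of $\Xs$.

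\medskip

For quotient singularities, the Nash map was known to be bijective when $G$ is abelian, by the toric theorem of Ishii and Koll\'ar \cite{IK}, when $n=2$, by Pe Pereira \cite{PP} (see \cite{FP} for all surfaces), and when $X$ has a crepant resolution, by de Fernex and Docampo \cite{dFD}. For general singularities it is not bijective \cite{IK}, \cite{dF}, \cite{JK}. Ishii \cite{Is2} noticed that the families of \cite{DL} are divisorial, and bounded the number of essential divisors by $|G|-1$ for abelian $G$. Theorem \ref{two} is a non-abelian counterpart of this bound, and the abelian case of Theorem \ref{order} is contained in \cite{Is1}. For isolated quotient singularities, Koll\'ar and N\'emethi \cite{KN} obtained a McKay correspondence for short holomorphic arcs. In their topology a branch point cannot split into several ones, and this splitting is the phenomenon we have to control.

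We borrow several ideas. The vector bundle in Proposition \ref{add} is the one underlying the orbifold product of \cite{CR} and \cite{FG}. Inclusions are studied through wedges, following Lejeune-Jalabert and Reguera \cite{Re}, and the computation of a jacobian along a wedge is in the spirit of \cite{dFD}. Section \ref{sess} combines the no-name lemma of invariant theory, in a form over a valuation ring, with the toric argument of \cite{IK}.

We do not solve the Nash problem for all representations. Remarks \ref{G4} and \ref{ruled} explain two obstacles which appear for small ones.

\medskip

The paper is organized as follows. Section \ref{pre} fixes notation. In section \ref{col} we study the collision of branch points in a family of arcs, and in section \ref{comp} we deduce the results on irreducible components. Section \ref{sess} deals with essential divisors and does not use arcs. The main theorem is proved in section \ref{mk}.

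\section{Preliminaries on arcs and valuations}\label{pre}

\subsection{}\label{not}
We work over $\CC$ and write $\be(a)=\exp(2\pi ia)$. We denote by $d$ the order of $G$ and by $h:V\to X$ the projection. As $G$ contains no pseudo-reflection, $h^{-1}(\Xs)$ is the union of the fixed spaces $V^g$, $g\neq1$, and $h$ is a $G$-torsor over $X\setminus\Xs$.

For $\gamma$ in $G$, choose linear coordinates $x_1,\dots,x_n$ with $x_j\circ\gamma=\be(a_j)x_j$ and $0\le a_j<1$. We call them \emph{adapted} to $\gamma$, and we set $\age(\gamma)=\sum_ja_j$. Let $w_\gamma$ be the monomial valuation of $\CC(V)$ with $w_\gamma(x_j)=a_j$. Its restriction $v_\gamma$ to $\CC(X)$ has integer values and depends only on the class of $\gamma$. For $\gamma\neq1$ it is a positive multiple of $\ord_{E_\gamma}$, for a prime divisor $E_\gamma$ over $X$. We identify divisors over $X$ which define the same valuation.

\subsection{}\label{type}
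Let $v$ be a $\ZZ$-valued valuation of $\CC(X)$, trivial on $\CC$, and let $w$ be a $\QQ$-valued extension of $v$ to $\CC(V)$. By the theory of tame ramification there is a unique $\gamma$ in $G$ such that
\begin{equation}\label{eqtype}
w\bigl(f\circ\gamma-\be(w(f))f\bigr)>w(f)\qquad\text{for all }f\in\CC(V)^\times .
\end{equation}
We call $\gamma$ the \emph{type} of $w$. Its conjugacy class depends only on $v$, and $w_\gamma$ has type $\gamma$. If $f\circ\gamma=\be(a)f$, then $w(f)\equiv a \pmod \ZZ$. In particular, if $w$ has a center on $V$, then $w(x_j)\ge a_j$ in adapted coordinates.

\subsection{}\label{arcs}
We recall the construction of \cite[\S2]{DL}, allowing the origin of the arcs to vary. In adapted coordinates the formula
$$
\lambda_\gamma\bigl(x(t)\bigr)=h\bigl(t^{a_1}x_1(t),\dots,t^{a_n}x_n(t)\bigr)
$$
defines a morphism $\lambda_\gamma:\cL(V)\to\cL(X)$. We denote by $C_\gamma$ the closure of its image. It is irreducible and its generic arc induces the valuation $v_\gamma$.

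An arc $\varphi$ with coefficients in an algebraically closed field $K$ lifts to a point $\tilde\varphi$ of $V(K[[t^{1/d}]])$, and $\tilde\varphi(\be(1/d)t^{1/d})=\gamma\tilde\varphi(t^{1/d})$ for some $\gamma$. Then $\varphi$ lies in the image of $\lambda_\gamma$. If $\varphi$ is not contained in $\Xs$, the class of $\gamma$ is unique, and we call it the \emph{type} of $\varphi$. It describes the pull-back of the torsor $h$ to $K((t))$. When $\varphi$ induces a valuation of $\CC(X)$, the two notions of type agree. Thus $C_\gamma$ determines the class of $\gamma$.

Let $\cL(X)_{\rm sing}$ be the set of arcs whose origin lies in $\Xs$.

\begin{lem}\label{union}
We have $\cL(X)_{\rm sing}=\bigcup_{\gamma\neq1}C_\gamma$.
\end{lem}

\begin{proof}
Arcs in $C_\gamma$ have their origin in $h(V^\gamma)$, which gives one inclusion. For the other, by \ref{arcs}, it is enough to consider an arc $h(x(t))$ with $x(t)\in V(K[[t]])$ and $x(0)\in V^\gamma$, $\gamma\neq1$. In adapted coordinates, write $x_j(t)=ty_j(t)$ for each $j$ with $a_j\neq0$, and replace these coordinates by $t^{a_j}(t-s)^{1-a_j}y_j(t)$. Monomials invariant under $\gamma$ then take values in $K[s][[t]]$, so we obtain a family of arcs on $X$ parametrized by $s$. For $s=0$ it is the given arc, and for $s\neq0$ it lies in the image of $\lambda_\gamma$.
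\end{proof}

\subsection{}\label{ess}
By a \emph{resolution} of $X$ we mean a proper birational morphism $Y\to X$ with $Y$ a smooth variety. As in \cite{dF2}, we do not require it to be an isomorphism over $X\setminus\Xs$. A prime divisor $E$ over $X$ is \emph{essential} if its center on every resolution is an irreducible component of the inverse image of $\Xs$. Nash \cite{Na} proved that the generic arc of an irreducible component of $\cL(X)_{\rm sing}$ induces the valuation $\ord_E$ of an essential divisor $E$. This defines the \emph{Nash map}.

Call \emph{regular model} a regular integral scheme, essentially of finite type over $\CC$, with a birational morphism to $X$. By Hironaka's theorem, each of its local rings is a local ring of some resolution. Hence, if an essential divisor $E$ has a center $y$ on a regular model, then $y$ is a generic point of the inverse image of $\Xs$. Applying this again after blowing up $y$, we see that $\ord_E$ is the order of vanishing at $y$.

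\subsection{}
For $v$ a positive integer multiple of a valuation $\ord_E$ centered on $X$, let $C(v)$ be the closure of the set of arcs which induce $v$. This \emph{maximal divisorial set} is irreducible and its generic arc induces $v$, cf.\ \cite{Is3}. An arc inducing $v_\gamma$ has type $\gamma$, so $C(v_\gamma)=C_\gamma$ for $\gamma\neq1$. Maximal divisorial sets are generically stable in the sense of \cite{Re}, and we shall use the following case of Reguera's curve selection lemma \cite[Corollary 4.8]{Re}, see also \cite[\S3]{dF2}.

\begin{theorem}\label{CSL}
If $C(v)\subsetneq C(v')$, there exist a field $K$ and a morphism $\Spec K[[s]]\to\cL(X)$ which sends the closed point to the generic point of $C(v)$ and the generic point into $C(v')\setminus C(v)$.
\end{theorem}

\section{Collisions of branch points}\label{col}

\subsection{}
For $\alpha$ and $\beta$ in $G$ we set
$$
\delta_V(\alpha,\beta)=\age(\alpha)+\age(\beta)-\age(\alpha\beta).
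$$
Taking determinants shows that this is an integer. It is defined for any representation of $G$, faithful or not, and it is additive with respect to direct sums. The first part of the next statement is well known, cf.\ \cite{CR}, \cite{FG}.

\begin{prop}\label{add}
\begin{enumerate}
\item[(1)] For any representation $V$ we have $\delta_V(\alpha,\beta)\ge0$.
\item[(2)] If $\delta_V(\alpha,\beta)=0$, then $C_{\alpha\beta}\subset C_\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\gamma=\alpha\beta$. Consider a $G$-cover of $\CC\setminus\{0,1\}$, with coordinate $u$, having monodromy $\alpha$ around $0$, $\beta$ around $1$ and $\gamma$ along a large circle. The equivariant holomorphic maps from this cover to $V$ are the sections of a vector bundle. We extend it to a bundle $\cE$ on $\PP^1$ by means of the frames
$$
u^{a_j(\alpha)}e_j\ \text{ at }0,\qquad (u-1)^{a_j(\beta)}e_j\ \text{ at }1,\qquad u^{a_j(\gamma)}e_j\ \text{ at }\infty,
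$$
where in each case $(e_j)$ is an eigenbasis of the monodromy. The multivalued function $u^{\age(\alpha)}(u-1)^{\age(\beta)}$ generates $\det\cE$ over $\CC$, so $\deg\cE=-\delta_V(\alpha,\beta)$. A global section of $\cE(-\infty)$ is a holomorphic map from the compactified cover to $V$ which vanishes above $\infty$, hence is zero. Therefore $\deg\cE=\chi(\cE(-\infty))\le0$, which is (1).

Assume $\deg\cE=0$ and write $a_j=a_j(\gamma)$. Then $H^1(\cE(-\infty))=0$, so there are global sections $F_j$ of $\cE$ with
$$
F_j(u)=u^{a_j}e_j+\sum_iO(u^{a_i-1})\,e_i\qquad\text{near }\infty .
$$
Let $x_1(t),\dots,x_n(t)$ be polynomials. For $s>0$ real, the map
$$
\varphi_s(t)=h\Bigl(\sum_jx_j(t)\,s^{a_j}F_j(t/s)\Bigr)
$$
is single valued and holomorphic on $\CC$, and its germ at $0$ lies in the image of $\lambda_\alpha$. On the circle $|t|=1$ we have $s^{a_j}F_j(t/s)=t^{a_j}e_j+\sum_iO(s^{1+a_j-a_i})e_i$, and $1+a_j-a_i>0$. By Cauchy's formula, each Taylor coefficient of $\varphi_s$ tends to that of $\lambda_\gamma(x)$ as $s\to0$. An equation of $C_\alpha$ involves finitely many coefficients, so $\lambda_\gamma(x)\in C_\alpha$. Since polynomial arcs are dense in $\cL(V)$, we get (2).
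\end{proof}

\subsection{}\label{wedge}
We now go in the opposite direction. Assume that $C_\gamma\subsetneq C_\alpha$ with $\alpha\neq1$, so that $\gamma\neq1$ as well. Theorem \ref{CSL} provides a morphism
$$
\Phi:\Spec K[[s,t]]\longrightarrow X .
$$
After enlarging $K$, we may assume that it is algebraically closed, that it contains elements $x_{j,l}$ which are algebraically independent over $\CC$, and that the restriction of $\Phi$ to $s=0$ is the image under $h$ of the point with adapted coordinates
\begin{equation}\label{special}
t^{a_j}\sum_{l\ge0}x_{j,l}\,t^l,\qquad 1\le j\le n .
\end{equation}
Choose a nonzero regular function $f$ on $X$ vanishing on $\Xs$. By Weierstrass preparation, after replacing $s$ by a power of $s$, the series $t\,\Phi^*f$ is a unit times a product of powers of $t-c_1,\dots,t-c_\ell$, where the $c_i$ are distinct elements of $sK[[s]]$ and $c_1=0$. Expanding $\Phi$ in powers of $t-c_i$ gives an arc $\psi_i$ over $K((s))$, not contained in $\Xs$. We have $\psi_1\in C_\alpha\setminus C_\gamma$, and setting $s=0$ gives
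\begin{equation}\label{sum}
v_\gamma(f)=\sum_{i=1}^\ell\ord\psi_i^*f .
\end{equation}

\begin{lem}\label{prod}
There are representatives $\beta_i$ of the types of the arcs $\psi_i$ such that $\gamma=\beta_1\cdots\beta_\ell$.
\end{lem}

\begin{proof}
We use formal patching, as in \cite{Ha}. The pull-back of $h$ is a $G$-torsor over the complement of the curves $t=c_i$. Let $\cB$ be the normalization of $K[[s,t]]$ in it. This algebra is finite, and it is flat because it is normal of dimension two. Let $Q$ be the $G$-torsor over $\Spec K[t,t^{-1}]$ induced from the Kummer cover of degree $d$ by $\be(1/d)\mapsto\gamma$, and let $\overline Q$ be the normalization of $\Spec K[t^{-1}]$ in $Q$.

Put $A_m=K[s]/(s^m)$. The $t-c_i$ are invertible in $A_m((t))$, so $\cB$ defines a $G$-torsor over $A_m((t))$. For $m=1$ it is isomorphic to the pull-back of $Q$, and such an isomorphism lifts uniquely to every $m$. We may thus glue $\cB/s^m\cB$ to $\overline Q\otimes A_m$, and obtain a compatible system of finite flat $G$-covers of $\PP^1_{A_m}$. By Grothendieck's existence theorem it comes from a finite flat $G$-cover of $\PP^1_{K[[s]]}$.

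Every component of the branch locus meets the special fiber, necessarily at $0$ or $\infty$. At these points the completed cover is given by $\cB$ and by $\overline Q$. So the geometric generic fiber is a $G$-cover of $\PP^1$, unramified outside $c_1,\dots,c_\ell,\infty$, whose local monodromies are the types of the $\psi_i$ and $\gamma^{-1}$. The presentation of the fundamental group of a punctured line gives the result.
\end{proof}

\begin{prop}\label{ineq}
If $C_\gamma\subsetneq C_\alpha$ for some $\alpha\neq1$, then $\gamma$ is a product of $k\ge2$ nontrivial elements $\gamma_1,\dots,\gamma_k$ of $G$ such that
$$
\sum_{i=1}^k\age(\gamma_i)-\age(\gamma)\le k-2 .
$$
\end{prop}

\begin{proof}
We take for $\gamma_1,\dots,\gamma_k$ the nontrivial elements among the $\beta_i$ of Lemma \ref{prod}, and we call \emph{branch curves} the corresponding curves $t=c_i$. Since $\gamma\neq1$, we have $k\ge1$. Suppose $k=1$. Then some $\psi_i$ has type $\gamma$, so $\ord\psi_i^*f\ge v_\gamma(f)$. As $\psi_1\in C_\alpha$ has its origin in $\Xs$, we have $\ord\psi_1^*f>0$, and \eqref{sum} forces $i=1$. This contradicts $\psi_1\notin C_\gamma$. Hence $k\ge2$.

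Replacing $t$ by some $t-c_i$ and changing the parameter $s$, we may assume that two of the branch curves are $t=0$ and $t=s^\nu$, with $\nu\ge1$. This does not change \eqref{special}. Extend the derivations $\partial/\partial x_{j,0}$ to derivations $\partial_j$ of $K$, and let them act on the coefficients of the series in $K[[s,t]]$. They kill $s$ and $t$.

Let $\tilde\Phi$ be a lifting of $\Phi$ to $V$ over a finite extension of the fraction field of $K[[s,t]]$, and put
$$
J=\det(\partial_1\tilde\Phi,\dots,\partial_n\tilde\Phi).
$$
Changing the lifting multiplies $J$ by the determinant of an element of $G$, so $J^d$ belongs to the fraction field of $K[[s,t]]$. Derivations extend to \'etale algebras, hence $J^d$ has no pole outside the branch curves. By \eqref{special}, its restriction to $s=0$ has order $d\age(\gamma)$.

Consider a branch curve with equation $\tau=0$ and type $\gamma_i$. Along it, in coordinates adapted to $\gamma_i$, the components of $\tilde\Phi$ are $\tau^{b_l}g_l$, where $\sum_lb_l=\age(\gamma_i)$ and the $g_l$ lie in an unramified extension of the local ring of the curve. We have
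$$
\partial_j(\tau^{b_l}g_l)=\tau^{b_l}\Bigl(\partial_jg_l+b_lg_l\,\frac{\partial_j\tau}{\tau}\Bigr).
$$
The matrix $(b_lg_l\partial_j\tau)$ has rank at most one, so the order of $J$ along the curve is at least $\age(\gamma_i)-1$. For the two curves $t=0$ and $t=s^\nu$ we have $\partial_j\tau=0$, and the order is at least $\age(\gamma_i)$. Intersecting the divisor of $J^d$ with $s=0$, we obtain
$\age(\gamma)\ge\sum_i\age(\gamma_i)-(k-2)$.
\end{proof}

\section{Irreducible components}\label{comp}

By Lemma \ref{union}, the irreducible components of $\cL(X)_{\rm sing}$ are the maximal sets among the $C_\gamma$, $\gamma\neq1$. The first theorem needs no assumption on $V$ beyond \ref{not}.

\begin{theorem}\label{strict}
The following conditions are equivalent.
\begin{enumerate}
\item[(1)] The map $[\gamma]\mapsto C_\gamma$ is a bijection from the set of nontrivial conjugacy classes of $G$ onto the set of irreducible components of $\cL(X)_{\rm sing}$.
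\item[(2)] We have $\delta_V(\alpha,\beta)>0$ for all $\alpha,\beta$ in $G\setminus\{1\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\delta_V(\alpha,\beta)=0$ with $\alpha,\beta\neq1$, then $\age(\alpha\beta)>\age(\alpha)$, and $C_{\alpha\beta}\subsetneq C_\alpha$ by Proposition \ref{add}. So (1) implies (2).

Assume (2). Let $\gamma_1,\dots,\gamma_k$ be nontrivial elements and put $p_i=\gamma_1\cdots\gamma_i$. Then
$$
\sum_{i=1}^k\age(\gamma_i)-\age(p_k)=\sum_{i=2}^k\delta_V(p_{i-1},\gamma_i).
$$
The term of index $i$ on the right is at least $1$ unless $p_{i-1}=1$. In that case it is $0$, we have $i\ge3$, and the preceding term is
$\delta_V(\gamma_{i-1}^{-1},\gamma_{i-1})=\codim V^{\gamma_{i-1}}\ge2$. So the sum is at least $k-1$. By Proposition \ref{ineq}, there is no strict inclusion $C_\gamma\subsetneq C_\alpha$ with $\alpha\neq1$.
\end{proof}

Condition (2) holds for all finite subgroups of ${\rm SL}_2(\CC)$, since their nontrivial elements have age $1$. One recovers in this way the bijectivity of the Nash map for the rational double points.

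\subsection{}
Write $\alpha\preceq\gamma$ if $\gamma$ is conjugate to $\alpha\beta$ for some $\beta$ with $\delta_V(\alpha,\beta)=0$. By Proposition \ref{add} (1), this is a partial order on conjugacy classes. We call $\gamma\neq1$ \emph{indecomposable} if its class is minimal among the nontrivial ones.

\begin{cor}
Assume that all nontrivial elements of $G$ have age at least $a\ge1$. If $\gamma\neq1$ and $\age(\gamma)<3a-1$, then $C_\gamma$ is an irreducible component of $\cL(X)_{\rm sing}$ if and only if $\gamma$ is indecomposable. This determines the components for all Gorenstein terminal quotient singularities of dimension at most $6$.
\end{cor}

\begin{proof}
In Proposition \ref{ineq} we have $\age(\gamma)\ge k(a-1)+2$, which forces $k=2$ and then $\delta_V(\gamma_1,\gamma_2)=0$. The converse is Proposition \ref{add} (2). In the Gorenstein terminal case we may take $a=2$, and $\age(\gamma)\le n-\age(\gamma^{-1})\le n-2$.
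\end{proof}

\begin{theorem}\label{order}
Assume that every irreducible constituent $\rho$ of $V$ has multiplicity at least $\dim\rho$. Then $C_\gamma\subset C_\alpha$ if and only if $\alpha\preceq\gamma$. In particular, the irreducible components of $\cL(X)_{\rm sing}$ correspond bijectively to the indecomposable conjugacy classes.
\end{theorem}

\begin{proof}
One implication is Proposition \ref{add} (2). We prove the other by induction on $\age(\gamma)$. We may assume that $\alpha\neq1$ and $C_\gamma\subsetneq C_\alpha$.

Write $V=\bigoplus_\rho{\rm Hom}(\CC^{m_\rho},\rho)$, the sum running over the distinct constituents. Put $W=\bigoplus_\rho\rho$ and let $\age_W$ be the age function of $W$. By Proposition \ref{add} (1), $\delta_V$ and $\delta_W$ vanish on the same pairs. Let $\Delta$ be the product over $\rho$ of the determinants of the first $\dim\rho$ columns. Then $\Delta^d$ is invariant. A point where $\Delta\neq0$ has trivial stabilizer, so we may take $f=\Delta^d$ in \ref{wedge}.

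The $\rho$-component of a lifting of an arc of type $\beta$ has the form $t^{b}x_\rho(t)$, where $t^b$ is a diagonal matrix of fractional powers of $t$ determined by $\beta$, and $x_\rho(t)$ is a matrix of power series. Hence $\Delta$ has order at least $\age_W(\beta)$ on such an arc, with equality for the generic one. From \eqref{sum}, Lemma \ref{prod} and Proposition \ref{add} (1) we get
$$
\age_W(\gamma)=\frac1d\sum_i\ord\psi_i^*f\ \ge\ \sum_i\age_W(\beta_i)\ \ge\ \age_W(\gamma).
$$
So equality holds throughout. It follows that $\beta_1\preceq\gamma$, and that the matrices $x_\rho(t)$ attached to $\psi_1$ have right inverses over the ring of power series.

The monoid ${\rm End}_G(V)$ acts on $V$ by right multiplication of matrices. Hence $\cL({\rm End}_G(V))$ acts on $\cL(X)$, and it preserves $C_\alpha$ because $\lambda_\alpha$ is equivariant. Since the $x_\rho(t)$ have right inverses, every arc in the image of $\lambda_{\beta_1}$ is obtained from $\psi_1$ by this action, after a field extension. Therefore $C_{\beta_1}\subset C_\alpha$. As $\psi_1\notin C_\gamma$, the element $\beta_1$ is not conjugate to $\gamma$, so $\age(\beta_1)<\age(\gamma)$. By induction $\alpha\preceq\beta_1\preceq\gamma$.
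\end{proof}

\begin{remark}\label{G4}
Some assumption on $V$ is needed. Let $G$ be the complex reflection group $G_4$, acting on the sum of its reflection representation and its dual. Then $X$ has a crepant resolution \cite{Be}. The log discrepancy of $v_\gamma$ is $\age(\gamma)$, cf.\ \cite{IR}, so all components of $\cL(X)_{\rm sing}$ come from elements of age $1$. These are the reflections, which have order $3$. The element $-1$ has age $2$ and is not a product of two reflections. Thus it is indecomposable, although $C_{-1}$ is not a component.
\end{remark}

\section{Essential divisors}\label{sess}

\subsection{}\label{setup}
In this section we assume that $V=V_1\oplus V_2$, where $V_1$ and $V_2$ are faithful representations. We put $L_1=\CC(V_1)$, $K_1=L_1^G$ and $m=\dim V_2$. Let $E$ be an essential divisor, let $w$ be an extension of $\ord_E$ to $\CC(V)$, and let $\gamma$ be its type. Given a basis $z_1,\dots,z_m$ of $L_1\otimes V_2^*$, we say that a valuation of $\CC(V)$ is \emph{monomial in $z$} if its value on any polynomial $\sum f_\mu z^\mu$, with $f_\mu\in L_1$, is the minimum of its values on the terms.

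The center of $w$ on $V$ lies in some $V^g$ with $g\neq1$, and $V_1^g\neq V_1$. So the restriction $w_1$ of $w$ to $L_1$ is nontrivial. By Abhyankar's inequality it is a multiple of a divisorial valuation. Let $R$ be its valuation ring in $K_1$. This is a discrete valuation ring, essentially of finite type over $\CC$, and we choose a uniformizer $\pi$. Let $B$ be the integral closure of $R$ in $L_1$. It contains $\CC[V_1]$. We set
$$
\tilde Y=\Spec B\times V_2,\qquad Y=\tilde Y/G .
$$
The scheme $\tilde Y$ is regular and maps equivariantly and birationally to $V$. The valuation $w$ has a center on $\tilde Y$, lying over a maximal ideal $\mathfrak p$ of $B$.

Since $V_1$ and $V_2$ are faithful, the points of $\tilde Y$ with nontrivial inertia group form a subset of codimension at least $2$. By purity of the branch locus, their images are exactly the singular points of $Y$. In particular the singular locus of $Y$ maps into $\Xs$.

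The inertia group $I$ of $\mathfrak p$ is cyclic, say of order $r$, and it contains $\gamma$. We choose a uniformizer $\varpi$ of $B_{\mathfrak p}$ which is an eigenvector of $I$.

\begin{lem}\label{noname}
There are $G$-invariant elements $y_1,\dots,y_m$ of $L_1\otimes V_2^*$ and integers $b_1,\dots,b_m$ such that the $z_j=\varpi^{-b_j}y_j$ form a basis of $B_{\mathfrak p}\otimes V_2^*$.
\end{lem}

\begin{proof}
Let $D$ be the stabilizer of $\mathfrak p$ and $\kappa=B/\mathfrak p$. For $0\le b<r$, the $I$-invariant part of $(\mathfrak p^b/\mathfrak p^{b+1})\otimes V_2^*$ is $\varpi^b\kappa\otimes U_b$, where the $U_b$ are the eigenspaces of $I$ in $V_2^*$. The group $D/I$ acts faithfully on $\kappa$ and semilinearly on this space. By Hilbert's Theorem 90, the space has a $D$-invariant basis over $\kappa$. If $\mathfrak r$ is the Jacobson radical of $B$, the $G$-module $\mathfrak r^b/\mathfrak r^{b+1}$ is induced from the $D$-module $\mathfrak p^b/\mathfrak p^{b+1}$. Taking invariants is exact, so this basis lifts to $G$-invariant elements of $\mathfrak r^b\otimes V_2^*$. We collect these elements for all $b$ and apply Nakayama's lemma.
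\end{proof}

\subsection{}\label{toric}
The ring of invariants of $L_1[V_2]$ is $K_1[y_1,\dots,y_m]$. An invariant element $\sum f_\mu y^\mu$ is regular on $\tilde Y$ if and only if it lies in $B_{\mathfrak p}[z_1,\dots,z_m]$, that is, if and only if $r\ord_\pi f_\mu+\sum_jb_j\mu_j\ge0$ for all $\mu$. Hence $Y$ is a toric scheme over $R$ in the sense of \cite[IV.3]{KKMS}. Using as coordinates $(u_0,u_1,\dots,u_m)$ the values of a valuation on $(\varpi,z_1,\dots,z_m)$, it is given by the cone $\sigma=\RR_{\ge0}^{m+1}$ and the lattice
$$
\Lambda=\ZZ^{m+1}+\ZZ\cdot\tfrac1r(1,-b_1,\dots,-b_m).
$$
The standard basis vectors are primitive in $\Lambda$, because $I$ acts faithfully on $V_2$. So a face of $\sigma$ is singular if and only if it contains a nonzero point of $\Lambda\cap[0,1)^{m+1}$. Every regular cone contained in $\sigma$ defines a regular model of $X$. A ray lying in the relative interior of a singular face of $\sigma$ defines a divisor which maps into $\Xs$.

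\begin{lem}\label{case1}
Assume that the center of $E$ on $Y$ is a singular point. Then $\gamma\neq1$. If $x_1,\dots,x_m$ are coordinates on $V_2$ adapted to $\gamma$, with exponents $a_j$, then $w$ is monomial in $x$ and $w(x_j)=a_j$.
\end{lem}

\begin{proof}
Take a regular subdivision of $\sigma$ which leaves the regular faces unchanged. On the resulting model, the inverse image of the singular locus of $Y$ is the union of the divisors attached to the new rays. By \ref{ess}, $E$ is one of these divisors. So $E$ is given by a primitive vector $u\in\Lambda$ in the relative interior of a singular face $\sigma'$.

We claim that $u\in[0,1)^{m+1}$. Suppose not. If $u\notin\ZZ^{m+1}$, let $u'$ be the vector of fractional parts of $u$. Otherwise let $u'$ be any nonzero point of $\sigma'\cap\Lambda\cap[0,1)^{m+1}$. In both cases $u''=u-u'$ is a nonzero point of $\sigma\cap\Lambda$. As $u$ is primitive, $u'$ and $u''$ span a two-dimensional cone. The vector $u=u'+u''$ is not in the Hilbert basis of this cone, so it lies in the relative interior of a two-dimensional cone $\tau$ of its minimal regular subdivision. One of the rays of $\tau$ is spanned by $u'+cu''$ with $c\ge0$, and the smallest face of $\sigma$ containing this ray is singular. Thus, on the regular model defined by $\tau$, the center of $E$ has codimension $2$ and lies on a divisor which maps into $\Xs$. This contradicts \ref{ess} and proves the claim. In particular $0<w(\varpi)=u_0<1$, so $\gamma\neq1$.

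Consider the extension of $w_1$ which is monomial in $z$ and takes the value $u_j$ on $z_j$. It restricts to $\ord_E$, so it is conjugate to $w$ by an element of $G$, which must fix $\mathfrak p$. It is invariant under the stabilizer of $\mathfrak p$, since it is also monomial in $y$. Hence it is equal to $w$.

Finally, let $w'$ be the extension of $w_1$ which is monomial in $x$ with $w'(x_j)=a_j$. By \ref{type} we have $w(x_j)\ge a_j$, so $w\ge w'$ on $L_1[V_2]$. The valuation $w'$ also satisfies \eqref{eqtype}, and $z_j$ is an eigenvector of $\gamma$. Hence $w'(z_j)\equiv u_j\pmod\ZZ$. Since $w'(z_j)\ge0$ and $u_j<1$, we get $w'(z_j)\ge u_j$, so $w'\ge w$ on $L_1[V_2]$. Therefore $w=w'$.
\end{proof}

\begin{lem}\label{case2}
Assume that the center of $E$ on $Y$ is a regular point. Then $\gamma=1$ and this center has codimension at least $2$. Let $F_1$ be the center of $w_1$ on $V_1$. There is a subspace $F_2$, maximal among the $V_2^g$ with $g\neq1$ and $F_1\subset V_1^g$, with the following property. If $x_1,\dots,x_m$ are linear coordinates on $V_2$ with $F_2=\{x_1=\dots=x_c=0\}$, then $w$ is monomial in $x$, with $w(x_j)=1$ for $j\le c$ and $w(x_j)=0$ for $j>c$.
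\end{lem}

\begin{proof}
The morphism $\tilde Y\to Y$ is \'etale at the center of $w$, so $\gamma=1$. In $\Spec B_{\mathfrak p}\times V_2$, the inverse image of $\Xs$ is the union of the sets $\{\mathfrak p\}\times V_2^g$, for $g\neq1$ with $F_1\subset V_1^g$. By \ref{ess}, the center of $w$ is the generic point of a maximal one, say $\{\mathfrak p\}\times F_2$, and $w$ is the order of vanishing at this point. Its ideal is $(\varpi,x_1,\dots,x_c)$, and $c\ge1$ because $V_2$ is faithful.
\end{proof}

For an irreducible component $F$ of $h^{-1}(\Xs)$, we denote by $E_F$ the divisor over $X$ defined by the restriction of $\ord_F$ to $\CC(X)$.

\begin{theorem}\label{two}
Assume that $V$ is the direct sum of two faithful representations, and let $E$ be an essential divisor over $X$. Then exactly one of the following holds.
\begin{enumerate}
\item[(1)] $E=E_\gamma$ for some $\gamma\neq1$, and $E$ occurs as a divisor on every resolution.
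\item[(2)] $E=E_F$ for an irreducible component $F$ of $h^{-1}(\Xs)$, and there is a resolution on which $E$ does not occur as a divisor.
\end{enumerate}
\end{theorem}

\begin{proof}
Whether Lemma \ref{case1} or Lemma \ref{case2} applies depends only on whether $\gamma$ is trivial. So the same lemma applies after exchanging $V_1$ and $V_2$.

Suppose $\gamma\neq1$. After the exchange, Lemma \ref{case1} shows that $w_1$ is the restriction of $w_\gamma$. Before the exchange, it then gives $w=w_\gamma$. Let $Y'$ be any resolution. The normalization of $Y'$ in $\CC(V)$ is ramified above the center of $E$, since $\gamma\neq1$. By purity, this center lies on a branch divisor, and a branch divisor maps into $\Xs$. As $E$ is essential, its center is that divisor.

Suppose $\gamma=1$. Applying Lemma \ref{case2} in both directions, we find that $F_1$ is a linear subspace and that $w=\ord_F$ with $F=F_1\times F_2\subset h^{-1}(\Xs)$. If $F\subset V^g$ with $g\neq1$, the two maximality properties give $V_1^g=F_1$ and $V_2^g=F_2$. Hence $F$ is a component of $h^{-1}(\Xs)$. The center of $E$ on $Y$ is a regular point of codimension at least $2$, which gives the last assertion.
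\end{proof}

\begin{remark}\label{ruled}
Suppose that $G\subset {\rm GL}(V)$ contains no nontrivial scalar and that $\PP(V)/G$ is not ruled. By Abhyankar's theorem on ruledness of exceptional divisors, the divisor obtained by blowing up the origin of $V$ would then occur on every resolution of $X$, without being an $E_\gamma$. So an extension of Theorem \ref{two} to irreducible representations would imply that all these varieties $\PP(V)/G$ are ruled, which we do not know.
\end{remark}

\section{The McKay correspondence and the Nash problem\\ for large representations}\label{mk}

\subsection{}\label{large}
Let $G$ be a nontrivial finite group. We call a representation $V$ \emph{large} if every nontrivial irreducible representation of $G$ occurs in it at least twice. An example is $\CC[G]^2$. A large representation is the sum of two faithful ones, so $G$ acts on it without pseudo-reflections. From now on $V$ is large. For a subgroup $H$ of $G$, we write $N_G(H)$ for its normalizer and $Z_G(H)$ for its centralizer. By Frobenius reciprocity, every nontrivial irreducible representation of $H$ occurs in $V$.

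\begin{lem}\label{grp}
\begin{enumerate}
\item[(1)] We have $\delta_V(\alpha,\beta)>0$ for all $\alpha,\beta$ in $G\setminus\{1\}$.
\item[(2)] The irreducible components of $h^{-1}(\Xs)$ are the spaces $V^H$, for $H$ a subgroup of prime order, and $H$ is the pointwise stabilizer of $V^H$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\delta_V(\alpha,\beta)=0$, then by Proposition \ref{add} (1) the same holds for every irreducible representation, hence for the regular one. In the regular representation an element of order $e$ has age $\frac d2(1-\frac1e)$. For $e\ge2$ this lies in $[d/4,d/2)$, which gives (1).

For any subgroup $H$, the representation $\CC[G/H]$ embeds in a sum of copies of $V\oplus\CC$. So $V^H\subset V^g$ implies $g\in H$. Since every $g\neq1$ has a power of prime order, (2) follows.
\end{proof}

If $H=\{1,g\}$ has order $2$, then $\ord_{V^H}=2w_g$, so $E_{V^H}=E_g$. It remains to treat the odd primes.

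\begin{prop}\label{prime}
Let $H$ be a subgroup of odd prime order $p$ and let $F=V^H$. Then $E_F$ is not of the form $E_\gamma$, and it is essential if and only if $[N_G(H):Z_G(H)]>2$.
\end{prop}

\begin{proof}
Choose coordinates $x_j$ which diagonalize $H$, and write $a(g)=(a_j(g))_j$ for $g\in H$. All nontrivial characters of $H$ occur among the $x_j$. If $w_\gamma$ were proportional to $\ord_F$, then $\gamma$ would be a nontrivial element of $H$ acting on $V/F$ by a scalar. This is impossible for $p\ge3$, whence the first assertion.

\smallskip

Assume that the index is at most $2$. Let $g$ generate $H$ and put $a=a(g)$, $a'=a(g^{-1})$. Then $\ord_F$ is the monomial valuation with weight $a+a'$. Choose an integer $M>0$ such that the polyhedron
$$
P=\{\mu\in\RR^n_{\ge0}\mid a\cdot\mu\ge M,\ a'\cdot\mu\ge M\}
$$
has integral vertices. The ideal $\mathfrak a=\{f\in\CC[V]\mid w_g(f)\ge M,\ w_{g^{-1}}(f)\ge M\}$ has Newton polyhedron $P$ and zero set $F$. It is invariant under $N_G(H)$, since this group preserves $\{g,g^{-1}\}$. Blow up the product of the translates of $\mathfrak a$ by $G/N_G(H)$, normalize, and let $Y$ be the quotient by $G$.

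Over the generic point of $h(F)$, the variety $Y$ is \'etale locally the toric variety given by the normal fan of $P$ and the lattice $\ZZ^n+\ZZ a$. The vector $a-a'$ has entries of both signs, so the face $a\cdot\mu=a'\cdot\mu=M$ of $P$ contains a point with positive coordinates. Hence the cone spanned by $a$ and $a'$ belongs to the fan. This cone is regular. Indeed, $1/p$ and $2/p$ are entries of $a$, so a combination $ba+c(a+a')$ can lie in $\ZZ^n$ only if $b\in p\ZZ$ and $c\in\ZZ$. Thus the center of $E_F$ on $Y$ is a regular point of codimension $2$, lying on a divisor which maps into $\Xs$. So $E_F$ is not essential.

\smallskip

Conversely, assume that on some resolution $Y$ the center of $E_F$ is not a component of the inverse image of $\Xs$. Let $\cO$ be the local ring of $V/H$ at the generic point of $F$. It is essentially \'etale over $X$, and $N_G(H)$ acts on it over $X$. Let $S$ be the local ring of $Y\times_X\Spec\cO$ at the center of $\ord_F$. It is regular, with fraction field $\CC(V)^H$, and it is stable under $N_G(H)$. Since $h(F)$ is a component of $\Xs$, our assumption provides a non-maximal prime ideal of $S$ lying over the maximal ideal of $\cO$.

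We claim that some prime divisor of $\Spec S$ ramifies in $\CC(V)$. Otherwise, by purity, there is a regular local ring $S'$, essentially \'etale over $S$, with fraction field $\CC(V)$ and dominated by $\ord_F$. It contains $\CC[V]$, and it has a non-maximal prime $\mathfrak q$ lying over the generic point of $F$. Let $\iota\in S'$ be the jacobian of $\Spec S'\to V$. The log discrepancies $A$ over $V$ then satisfy
$$
A(\ord_{\mathfrak q})={\rm ht}\,\mathfrak q+\mult_{\mathfrak q}\iota<\dim S'+\mult\iota\le A(\ord_F)=\codim F .
$$
This is impossible, because every divisor over the smooth variety $V$ with center $F$ has log discrepancy at least $\codim F$. The claim follows.

So $\Spec S$ has a prime divisor whose type, for the group $H$, is some $g\neq1$. Translating it by $N_G(H)$, we obtain $e=[N_G(H):Z_G(H)]$ prime divisors with distinct nontrivial types $g_1,\dots,g_e$. The function $x_j^p$ lies in $S$, and by \ref{type} it vanishes to order at least $p\,a_j(g_i)$ along the $i$-th divisor. The ring $S$ is factorial, and $\ord_F\ge1$ on its maximal ideal. Therefore
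$$
\ord_F(x_j)\ge\sum_{i=1}^ea_j(g_i).
$$
We add these inequalities for $p-1$ coordinates $x_j$, one for each nontrivial character of $H$. This gives $p-1\ge e(p-1)/2$, so $e\le2$.
\end{proof}

We can now put the two sides together.

\begin{theorem}\label{MT}
Let $G$ be a nontrivial finite group, let $V$ be a large representation of $G$, and set $X=V/G$.
\begin{enumerate}
\item[(1)] The map $[\gamma]\mapsto C_\gamma$ is a bijection from the set of nontrivial conjugacy classes of $G$ onto the set of irreducible components of $\cL(X)_{\rm sing}$.
\item[(2)] The map $[\gamma]\mapsto E_\gamma$ is a bijection from the same set onto the set of exceptional divisors which occur on every resolution of $X$.
\item[(3)] The other essential divisors are the $E_{V^H}$, where $H$ is a subgroup of prime order with $[N_G(H):Z_G(H)]>2$. There is exactly one for each conjugacy class of such subgroups.
\end{enumerate}
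\end{theorem}

\begin{proof}
Assertion (1) follows from Theorem \ref{strict} and Lemma \ref{grp} (1). By Nash's theorem, recalled in \ref{ess}, we then have $v_\gamma=\ord_{E_\gamma}$ with $E_\gamma$ essential, for every $\gamma\neq1$. In particular distinct classes give distinct divisors. Since $\ord_{E_\gamma}$ has nontrivial type, the first case in the proof of Theorem \ref{two} applies, and $E_\gamma$ occurs on every resolution.

Conversely, let $E$ be an exceptional divisor which occurs on every resolution. Some resolution is an isomorphism over $X\setminus\Xs$, so $E$ maps into $\Xs$, and it is therefore essential. By Theorem \ref{two} it is some $E_\gamma$. This proves (2).

Assertion (3) follows from Theorem \ref{two}, Lemma \ref{grp} (2) and Proposition \ref{prime}, because the center $h(V^H)$ of $E_{V^H}$ determines the conjugacy class of $H$.
\end{proof}

\begin{cor}
For a large representation $V$, the Nash map of $V/G$ is bijective if and only if no element $g\in G$ of prime order is conjugate to a power of itself other than $g$ and $g^{-1}$. \qed
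\end{cor}

\begin{remark}
The condition depends only on $G$. It holds for nilpotent groups, for dihedral groups, for groups of order $2^a3^b$ and for the alternating group $A_5$. For the symmetric group $S_m$, the number of essential divisors outside the image of the Nash map is $\sum\lfloor m/p\rfloor$, the sum running over the primes $p\ge5$.
\end{remark}

\end{document}
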